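\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ei}{\mathcal{E}^{\infty}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CL}[1]{\mathcal{C}^{#1}\Lambda}
\newcommand{\hL}{\bar{\Lambda}}
\newcommand{\hH}{\bar{H}}
\newcommand{\hJ}{\bar{J}}
\newcommand{\hd}{\bar{d}}
\newcommand{\Dv}{\mathrm{D^v}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

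\begin{document}

\title{The horizontal cohomology by comparison of resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Verbovetsky's theorem that the compatibility
complex of the linearization operator computes the horizontal cohomology
with coefficients in vertical vector fields or Cartan forms, twisted by
an arbitrary $\C$-module. Both formulae of the theorem are read off from
one homotopy equivalence between two projective resolutions of the
module of Cartan forms. Spencer complexes and spectral sequences are not
used; the Poincar\'e lemma for polynomial forms with real coefficients
is enough.
\end{abstract}

\maketitle

\section*{Introduction}

Let
\begin{equation*}
F_s(x_i,u^j_{\sigma})=0 \tag{$*$}
\end{equation*}
be a system of partial differential equations in $n$ independent
variables. The total derivatives define an analog of the de~Rham complex
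on its infinite prolongation, and the cohomology of this complex is
called \emph{horizontal}. Coefficients can be taken in any
\emph{$\C$-module}, that is, in any module on which the total
derivatives act. Cartan forms, taken as coefficients, give the first
term of the Vinogradov $\C$-spectral sequence \cite{Vin}. Vertical
vector fields with values in Cartan forms give Krasil'shchik's
$\C$-cohomology \cite{Kras}. The main theorem of Verbovetsky
\cite[Theorem~3.1]{Verb} expresses both through the compatibility
complex $P_\bullet$ of the linearization of \thetag{$*$}: for every
$\C$-module $Q$,
\[
\hH^i(\Dv(Q))=H^i(P_\bullet\otimes Q),\qquad
\hH^{n-i}(\CL{}^1\otimes Q)=H_i(\hat P_\bullet\otimes Q).
\]
For trivial $Q$ the second formula is due to Tsujishita \cite{Tsuji}.
The $k$-line theorem is a direct consequence of these formulae.

The proof in \cite{Verb}, which is also the one in \cite{KV}, has three
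steps. The horizontal Spencer complexes twisted by $Q$ are shown to be
exact, by induction on the order and with the help of the
$\delta$-complex. Then one passes to the projective limit. Finally, a
spectral sequence argument is applied to a bicomplex of infinite jets.
For the second formula all of this is done again in dual form.

The proof given here takes none of these steps. Let $\D$ be the ring of
scalar operators in total derivatives. The operators from $P_\bullet$ to
functions form a projective resolution of the $\D$-module $\CL{}^1$. The
horizontal de~Rham complex is itself a compatibility complex, so in the
same way it yields a resolution of the module of functions. Multiplying
the latter by $\CL{}^1$, we get a second projective resolution of
$\CL{}^1$. The two resolutions are homotopy equivalent, and two functors
turn this one equivalence into the two formulae. No acyclicity theorem
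with coefficients in $Q$ is needed. The conclusion is also slightly
stronger: the complexes are homotopy equivalent, naturally in $Q$.

The ingredients are classical, and only their arrangement into a proof
of this theorem is claimed here. Modules over rings of differential
operators were brought into the formal theory of linear equations by
Kashiwara \cite{Kash} and Johnson \cite{Johnson}; for nonlinear
equations see, e.g., \cite{Paugam}. In that approach a module is usually
resolved by its own Spencer complex, whose exactness is checked on
symbols (see \cite{Pomm}). We avoid this check by a device borrowed from
group cohomology, namely, tensoring a resolution of the trivial module
with the given module \cite[Section~III.2]{Brown}. Its counterparts for
Lie--Rinehart algebras are known \cite{Rine,KK}. The closest geometric
result is that of Khavkine \cite{Khav}, who, building on \cite{Tarkh},
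obtains homotopy equivalences between compatibility complexes and
twisted de~Rham complexes for linear equations of finite type. Here the
type is arbitrary.

Section~\ref{sec:calc} fixes the notation and describes the module of
Cartan forms. The whole argument is in Section~\ref{sec:coh} and
consists of two lemmas and Theorem~\ref{thm:comp}. In
Section~\ref{sec:appl} we specialize it to the linearization operator
and write out the equivalence for an evolution equation.

\section{Calculus in total derivatives}\label{sec:calc}

\subsection{Operators and jets}
Let $\pi$ be a vector bundle over an $n$-dimensional manifold and
$\Ei\subset J^\infty(\pi)$ the infinite prolongation of an equation
$\E=\{F=0\}$. We adopt the usual regularity conventions, which are tacit
in \cite{Verb} (cf.\ \cite[Section~2]{Verb2}). Namely, $\Ei$ is the
limit of a tower of closed submanifolds $\E_r\subset J^r(\pi)$ and
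surjective submersions, and the functions vanishing on $\Ei$ are those
of the form $A(F)$, where $A$ is an operator in total derivatives.

From now on everything is considered on $\Ei$. Put
$\F=\bigcup_r C^\infty(\E_r)$. The symbols $\otimes$ and $\Hom$ without
a subscript refer to $\F$. The letters $P$, $P'$, $P_i$ always denote
modules of sections of vector bundles of finite rank, pulled back from
some $\E_r$. Each of them is a direct summand of a free module of finite
rank. All other modules are arbitrary.

An \emph{operator} $P\to P'$ means a $\C$-differential one: locally it
is a matrix with entries $\sum_\sigma a_\sigma D_\sigma$, where
$a_\sigma\in\F$ and $D_\sigma=D_1^{\sigma_1}\dotsm D_n^{\sigma_n}$ is a
product of total derivatives. We write $\D(P)$ for the set of operators
$P\to\F$ and $\D_k(P)$ for those of order $\le k$. The ring $\D=\D(\F)$
is generated by functions and \emph{Cartan fields}, locally
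$X=\sum_i a_iD_i$. It acts on $\D(P)$ from the left by composition. An
operator $\Delta\colon P\to P'$ defines the morphism of $\D$-modules
\begin{equation}\label{eq:right}
\D(P')\to\D(P),\qquad A\mapsto A\circ\Delta.
\end{equation}

The fiber of the \emph{horizontal jet bundle} $\hJ^k(P)$ at a point
$\theta$ consists of the arrays
$\bigl((D_\sigma p)(\theta)\bigr)_{|\sigma|\le k}$, $p\in P$. Thus
$\D_k(P)$ is the module of sections of the dual bundle. If $\Delta$ has
order $\le k$, it induces bundle maps $\hJ^{l+k}(P)\to\hJ^l(P')$, whose
transposes are given by \eqref{eq:right}.

Let $(\hL^\bullet,\hd)$ be the horizontal de~Rham complex, so that
$\hd(f\,dx_I)=\sum_iD_i(f)\,dx_i\wedge dx_I$, and let
$\hat P=\Hom(P,\hL^n)$. The \emph{adjoint}
$\Delta^*\colon\hat P'\to\hat P$ is obtained in coordinates by
transposing the matrix and replacing $aD_\sigma$ with
$(-1)^{|\sigma|}D_\sigma\circ a$. Taking adjoints reverses composition.
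The adjoint of a Cartan field $X\colon\F\to\F$ is minus the Lie
derivative $L_X\colon\hL^n\to\hL^n$. The wedge product identifies
$\Hom(\hL^q,\hL^n)$ with $\hL^{n-q}$, and then $\hd^{\,*}=\pm\hd$.

\subsection{Cartan forms}
Denote by $\CL{}^1$ the module of $1$-forms annihilating the Cartan
fields and by $\CL{p}^p$ its $p$-th exterior power. Cartan fields act on
these modules by Lie derivatives. Let $\varkappa$ be the module of
sections of the pullback of $\pi$, and let $\ell_F\colon\varkappa\to P_1$
be the linearization of $F$, with entries
$\sum_\sigma(\partial F_s/\partial u^j_\sigma)D_\sigma$. The next
statement is standard.

\begin{proposition}\label{prop:cartan}
The module $\CL{}^1$ is projective over $\F$. As a $\D$-module it is the
cokernel of the map $\D(P_1)\to\D(\varkappa)$, $A\mapsto A\circ\ell_F$.
\end{proposition}

\begin{proof}
The pullback of $T^*\E_r$ is a subbundle of $T^*\E_{r+1}$. Choosing
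complements, we write the module $\Lambda^1$ of all $1$-forms as a
direct sum of projective modules. The module $\CL{}^1$ is a direct
summand of $\Lambda^1$.

On $J^\infty(\pi)$, let $d_{\C}f$ be the Cartan component of $df$. The
correspondence $d_{\C}f\mapsto\ell_f$ identifies Cartan $1$-forms with
operators from $\varkappa$ to functions and commutes with total
derivatives, since it takes the basis form $d_{\C}u^j_\sigma$ to
$D_\sigma$ applied to the $j$-th component. To pass to $\Ei$, one
restricts the coefficients and factors out the forms $d_{\C}f$ with
$f=A(F)$. On $\Ei$ we have $\ell_{A(F)}=A\circ\ell_F$, which gives the
second assertion.
\end{proof}

\section{Cohomology with coefficients}\label{sec:coh}

\subsection{$\C$-modules and twisted operators}
A \emph{$\C$-module} is a left $\D$-module or, equivalently, an
$\F$-module with a flat connection along the Cartan fields. If $N$ and
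$Q$ are $\C$-modules, then so are $N\otimes Q$ and $\Hom(N,Q)$, by the
Leibniz rule. For any $\C$-module $Y$ we have
\begin{equation}\label{eq:adj}
\Hom_{\D}(Y\otimes N,Q)=\Hom_{\D}(Y,\Hom(N,Q)),
\end{equation}
because both sides consist of the $\F$-bilinear maps
$\phi\colon Y\times N\to Q$ such that
$X\phi(y,z)=\phi(Xy,z)+\phi(y,Xz)$ for all Cartan fields $X$.

An operator between free modules is a matrix over $\D$, so it acts on
columns of elements of $Q$. Passing to direct summands, we assign to
each $\Delta\colon P\to P'$ the \emph{twisted operator}
$\Delta_Q\colon P\otimes Q\to P'\otimes Q$. Twisting preserves sums and
composition. Hence a complex of operators $P_\bullet$ gives a complex
$P_\bullet\otimes Q$. The cohomology of $\hL^\bullet\otimes Q$ is the
\emph{horizontal cohomology} $\hH^i(Q)$. Its differential is
$\hd(\omega\otimes q)=\hd\omega\otimes q+
(-1)^{\deg\omega}\omega\wedge\hd q$, where $(\hd q)(X)=Xq$.

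\subsection{Evaluation and integration by parts}
Twisted operators and their adjoints can be recovered from the
morphisms \eqref{eq:right} as follows.

\begin{lemma}\label{lem:functors}
For $\C$-modules $N$ and $Q$ there are isomorphisms, natural in $Q$,
\begin{align}
\Hom_{\D}(\D(P)\otimes N,Q)&=P\otimes\Hom(N,Q),\label{eq:ev}\\
\hH^n(\D(P)\otimes N\otimes Q)&=\hat P\otimes N\otimes Q.\label{eq:int}
\end{align}
The morphism \eqref{eq:right} induces the twist of $\Delta$ in
\eqref{eq:ev} and the twist of $\Delta^*$ in \eqref{eq:int}.
\end{lemma}

\begin{proof}
We may take $N=\F$: in \eqref{eq:ev} use \eqref{eq:adj} and replace $Q$
with $\Hom(N,Q)$, and in \eqref{eq:int} replace $Q$ with $N\otimes Q$.
Put $B=\hL^n\otimes Q$ and define
\begin{alignat*}{2}
\alpha&\colon P\otimes Q\to\Hom_{\D}(\D(P),Q),&\qquad
  \alpha(s)(A)&=A_Q(s),\\
\beta&\colon B\otimes\D(P)\to\hat P\otimes Q,&
  \beta(b\otimes A)&=(A^*)_Q(b).
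\end{alignat*}
The module $\hL^{n-1}$ is spanned by the forms $i_X\nu$, with
$\nu\in\hL^n$ and $X$ a Cartan field. So the exact $n$-forms with
coefficients in $Q\otimes\D(P)$ are the sums of the elements
\begin{equation}\label{eq:parts}
\begin{split}
\hd(i_X\nu\otimes q\otimes A)
&=L_X\nu\otimes q\otimes A+\nu\otimes Xq\otimes A
  +\nu\otimes q\otimes XA\\
&=b\otimes XA-(X^*)_Q(b)\otimes A,\qquad b=\nu\otimes q.
\end{split}
\end{equation}
Since $(XA)^*=A^*X^*$, the map $\beta$ kills these elements and descends
to $\hH^n$.

The assertion about $\Delta$ follows from the identities
$(A\Delta)_Q=A_Q\Delta_Q$ and $(A\Delta)^*=\Delta^*A^*$. In particular,
$\alpha$ and $\beta$ are natural with respect to homomorphisms of $P$.
By additivity, it is enough to prove that they are bijective for $P=\F$.
Then $\alpha$ is the identification $Q=\Hom_{\D}(\D,Q)$. As for $\beta$,
relation \eqref{eq:parts} moves Cartan fields, one at a time, from the
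factor $\D$ to the factor $B$. Thus every class in $\hH^n$ has a
representative $b\otimes1$, and $\beta(b\otimes1)=b$.
\end{proof}

\subsection{Two resolutions}

\begin{definition}
A complex $P_0\xra{\Delta_0}P_1\xra{\Delta_1}P_2\xra{\Delta_2}\dotsb$,
with $\Delta_i$ of order $\le k_i$, is a \emph{compatibility complex}
for $\Delta_0$ if it is formally exact, i.e., the sequences of vector
bundles
\begin{equation}\label{eq:fe}
\hJ^{l+k_i+k_{i-1}}(P_{i-1})\to\hJ^{l+k_i}(P_i)\to\hJ^l(P_{i+1})
\end{equation}
are exact for all $i\ge1$ and $l\ge0$. Its \emph{module} is the
$\C$-module $\M=\coker(\D(P_1)\to\D(P_0))$.
\end{definition}

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item For a compatibility complex $P_\bullet$ the sequence
\[\dotsb\to\D(P_2)\to\D(P_1)\to\D(P_0)\to\M\to0\]
is exact.
\item The complex $\hL^\bullet$ is a compatibility complex, and its
module is $\F$.
\end{enumerate}
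\end{lemma}

\begin{proof}
(1) The ranks of the two maps in \eqref{eq:fe} are lower semicontinuous
and add up to the rank of the middle bundle, so they are locally
constant. Hence \eqref{eq:fe} remains exact when we dualize it and take
sections. The result is the sequence
\[\D_l(P_{i+1})\to\D_{l+k_i}(P_i)\to\D_{l+k_i+k_{i-1}}(P_{i-1}).\]
Take the union over $l$.

(2) Identify the $l$-jet of $\sum_If_I\,dx_I$ at $\theta$ with the
polynomial form
\[\sum_I\sum_{|\sigma|\le l}(D_\sigma f_I)(\theta)\,
\frac{y^\sigma}{\sigma!}\,dy_I\]
on $\mathbb{R}^n$. Then $\hd$ induces the ordinary exterior derivative,
and the exactness of \eqref{eq:fe} is the Poincar\'e lemma for
polynomial forms. (A closed homogeneous form of positive degree is the
differential of a multiple of its contraction with
$\sum_iy_i\,\partial/\partial y_i$.) Further, the $\D$-linear surjection
$\D\to\F$, $A\mapsto A(1)$, kills all operators of the form
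$A'\circ\hd$. Conversely, by moving functions to the left we write
$A-A(1)$ as a sum of operators $A''\circ X=A''\circ i_X\circ\hd$, with
$X$ a Cartan field. So the module is $\F$.
\end{proof}

The one fact we take from homological algebra is the elementary
\emph{comparison theorem} \cite[2.2.6 and 2.2.7]{Weibel}. If $K$ is a
complex of projective modules in nonnegative degrees and $K'$ is a
resolution of a module $Y$, then each homomorphism $H_0(K)\to Y$ lifts
to a chain map $K\to K'$, uniquely up to homotopy. In particular, two
projective resolutions of the same module are homotopy equivalent.

\begin{theorem}\label{thm:comp}
Let $P_\bullet$ be a compatibility complex whose module $\M$ is
projective over $\F$. Then for every $\C$-module $Q$ there are homotopy
equivalences, natural in $Q$,
\begin{equation}\label{eq:main}
\hL^\bullet\otimes\Hom(\M,Q)\simeq P_\bullet\otimes Q,\qquad
\hL^{n-\bullet}\otimes\M\otimes Q\simeq\hat P_\bullet\otimes Q.
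\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:res}, the complex $\D(P_\bullet)$ resolves $\M$ and
$\D(\hL^\bullet)$ resolves $\F$. The functor $-\otimes\M$ is exact, so
$\D(\hL^\bullet)\otimes\M$ resolves $\M$ too. The terms of the two
resolutions of $\M$ have the form $\D(P)\otimes N$, where $N$ is $\F$ or
$\M$. They are projective over $\D$, because for an $\F$-projective $N$
the right-hand side of \eqref{eq:ev} is an exact functor of $Q$. Hence
there is a homotopy equivalence of complexes of $\D$-modules
\begin{equation}\label{eq:equiv}
\D(\hL^\bullet)\otimes\M\simeq\D(P_\bullet).
\end{equation}
Additive functors preserve homotopy equivalences. By
Lemma~\ref{lem:functors}, the functor $\Hom_{\D}(-,Q)$ takes
\eqref{eq:equiv} to the first equivalence in \eqref{eq:main}, and the
functor $\hH^n(-\otimes Q)$ takes it to the second, since
$\hd^{\,*}=\pm\hd$.
\end{proof}

The following remarks are not needed for the proof of the main theorem.

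\begin{remark}
The de~Rham complex played no special role. If $P_\bullet$ and
$P'_\bullet$ are compatibility complexes with $\F$-projective modules
$\M$ and $\M'$, then $\D(P'_\bullet)\otimes\M$ and
$\D(P_\bullet)\otimes\M'$ are projective resolutions of $\M\otimes\M'$.
So \eqref{eq:main} is a case of the symmetric relations
\[P'_\bullet\otimes\Hom(\M,Q)\simeq P_\bullet\otimes\Hom(\M',Q),\qquad
\hat P'_\bullet\otimes\M\otimes Q\simeq\hat P_\bullet\otimes\M'\otimes Q.\]
\end{remark}

\begin{remark}
We choose \eqref{eq:equiv} to lift the identity of $\M$. The induced
isomorphisms in cohomology are then canonical, and they agree up to sign
with those of \cite{Verb}. Indeed, $\D(P)$ is projective over $\F$, as
each $\D_k(P)$ is a direct summand of $\D_{k+1}(P)$. So the total
complex of $\D(\hL^\bullet)\otimes\D(P_\bullet)$ consists of projective
$\D$-modules. It maps to both sides of \eqref{eq:equiv}, and the
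resulting triangle commutes up to homotopy by the comparison theorem.
Our two functors turn this complex and these maps into the two
bicomplexes of \cite{Verb} and their edge maps.
\end{remark}

\begin{remark}
The hypothesis on $\M$, which for equations is supplied by
Proposition~\ref{prop:cartan}, is necessary for \eqref{eq:main} to hold
with all $Q$. For an $\F$-module $V$ take the coinduced module
$Q=\Hom(\D,V)$, so that $\Hom_{\D}(-,Q)=\Hom(-,V)$. By \eqref{eq:ev} and
Lemma~\ref{lem:res}, we get $H^1(P_\bullet\otimes Q)=\Ext^1_{\F}(\M,V)$.
On the other hand, $\hH^1(\Hom(\M,Q))=0$, because the resolution
$\D(\hL^\bullet)\to\F$ splits over $\F$.
\end{remark}

\section{Applications to differential equations}\label{sec:appl}

\subsection{The main theorem}
Suppose that
\[P_0=\varkappa\xra{\ell_F}P_1\xra{\Delta_1}P_2\xra{\Delta_2}\dotsb\]
is a compatibility complex for the linearization of $\E$, and let
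$\hat P_0\xla{\ell_F^*}\hat P_1\xla{\Delta_1^*}\dotsb$ be the adjoint
complex. The module of vertical derivations with values in $Q$ is
$\Dv(Q)=\Hom(\CL{}^1,Q)$.

\begin{theorem}[Verbovetsky]\label{thm:main}
For every $\C$-module $Q$ and all $i$,
\[
\hH^i(\Dv(Q))=H^i(P_\bullet\otimes Q),\qquad
\hH^{n-i}(\CL{}^1\otimes Q)=H_i(\hat P_\bullet\otimes Q).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:cartan}, Theorem~\ref{thm:comp} applies with
$\M=\CL{}^1$.
\end{proof}

Recall that the $\C$-cohomology of $\E$ consists of the groups
$\hH^i(\Dv(\CL{p}^p))$, and that the first term of the $\C$-spectral
sequence is $E_1^{p,q}=\hH^q(\CL{p}^p)$.

\begin{corollary}\label{cor:inv}
One has $\hH^i(\Dv(\CL{p}^p))=H^i(P_\bullet\otimes\CL{p}^p)$. For $p>0$
the term $E_1^{p,q}$ is the skew-symmetric part of
$H_{n-q}(\hat P_\bullet\otimes\CL{p-1}^{p-1})$, i.e., the direct summand
cut out by alternation.
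\end{corollary}

\begin{proof}
Take $Q=\CL{p}^p$ in the first formula and $Q=\CL{p-1}^{p-1}$ in the
second. Alternation is an idempotent endomorphism of the $\C$-module
$\CL{}^1\otimes\CL{p-1}^{p-1}$, and its image is $\CL{p}^p$.
\end{proof}

\begin{corollary}[the $k$-line theorem]
If $P_i=0$ for $i\ge k$, then $\hH^i(\Dv(\CL{p}^p))=0$ for $i\ge k$, and
$E_1^{p,q}=0$ for $p>0$ and $q\le n-k$. \qed
\end{corollary}

For $k=2$ the remaining groups in Corollary~\ref{cor:inv} are the
kernels and cokernels of the twists of $\ell_F$ and $\ell_F^*$. This
gives the two-line theorem in the form stated in \cite{Verb}.

\subsection{Example: A scalar evolution equation}
Consider $u_t=f(x,t,u_0,\dots,u_r)$, where $u_i$ is the $i$-th
derivative of $u$ in $x$. Here $\ell_F=D_t-\ell_f$, with
$\ell_f=\sum_i(\partial f/\partial u_i)D_x^i$. All prolongations of
$\ell_F$ are surjective, since one can solve recursively for the
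$t$-derivatives. So $\F\xra{\ell_F}\F\to0$ is a compatibility complex.

The forms $\omega_i=d_{\C}u_i$ are a basis of $\CL{}^1$, with
$D_x\omega_i=\omega_{i+1}$ and $D_t\omega_i=D_x^i\ell_f\,\omega_0$. For
$q\in Q$ define $e(q)\in\Dv(Q)$ by $e(q)(\omega_i)=D_x^iq$. Then
$D_x(e(q))=0$ and $D_t(e(q))=e(\ell_Fq)$. Therefore the maps
\[q\mapsto e(q)\quad\text{in degree $0$},\qquad
q\mapsto dt\otimes e(q)\quad\text{in degree $1$}\]
form a chain map from $Q\xra{\ell_F}Q$ to $\hL^\bullet\otimes\Dv(Q)$. It
is natural in $Q$, so by \eqref{eq:ev} and the Yoneda lemma it comes
from a chain map between the two resolutions in \eqref{eq:equiv}. It
induces the identity of $H^0=\Hom_{\D}(\CL{}^1,Q)$, so that chain map
lifts the identity of $\CL{}^1$. Thus we have written down the first
equivalence in \eqref{eq:main}.

\end{document}
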